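\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cPfin}{\mathcal{P}^{\mathrm{fin}}}
\newcommand{\vrmleq}[2]{\mathrm{VR}^m_\leq(#1;#2)}
\newcommand{\supp}{\mathrm{supp}}

\title{A Good Cover of the Vietoris--Rips Metric Thickenings of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moy proved that the Vietoris--Rips metric thickening of the circle is homotopy equivalent to $S^{2k+1}$ at every scale in $\big[\frac{2k\pi}{2k+1},\frac{(2k+2)\pi}{2k+3}\big)$.
We give a short proof of this theorem.
We cover the circle by $2k+3$ equal, slightly overlapping open arcs, and for each arc we take the set of measures that give it positive mass.
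These sets form a good open cover of the thickening, and its nerve is the boundary of a $(2k+2)$-simplex.
The argument includes the critical scales and also determines the persistent homology.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Vietoris--Rips complexes are a standard input to persistent homology, and the circle is the basic example for which their homotopy types are known at all scales.
Extending a computation for evenly spaced points~\cite{Adamaszek}, Adamaszek and Adams~\cite{AA} showed that the complexes of the circle pass through the homotopy types $S^1,S^3,S^5,\dots$ as the scale grows.
If simplices of diameter exactly $r$ are allowed, the critical scales $r=\frac{2k\pi}{2k+1}$ are exceptions: there the complex is an uncountable wedge of $2k$-spheres.

The metric thickenings of Adamaszek, Adams, and Frick~\cite{AAF} have the same points as the complexes, but their topology comes from optimal transport.
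With the strict convention ``diameter $<r$,'' the two constructions are weakly homotopy equivalent~\cite{Gillespie}, and they are homotopy equivalent for finite-dimensional Polish metric spaces~\cite{AKV}.
With the convention ``diameter $\leq r$'' used here, they can differ: at $r=\frac{2\pi}{3}$, the thickening of the circle is homotopy equivalent to $S^3$~\cite{AAF,ABF}.
Its homotopy types at all scales were conjectured in~\cite{ABF} and established by Moy (Theorem~2 of~\cite{Moy}; see also~\cite{Moy_thesis}):
\[
\vrmleq{S^1}{r}\simeq
\begin{cases}
S^{2k+1} & \text{ if $r\in\big[\frac{2k\pi}{2k+1},\frac{(2k+2)\pi}{2k+3}\big)$, $k\geq 0$,}\\
\{\ast\} & \text{ if $r\geq\pi$.}
\end{cases}
\]
Moy stratifies the thickening by the number of clusters in the support of a measure, proves homotopy extension properties for the stratification, and collapses the strata onto regular polygons through a sequence of quotients.
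The last quotient is shown to be a CW complex, and the homotopy types of its skeleta are found from the degrees of the attaching maps.
We prove the displayed result, as Theorem~\ref{thm:homotopy_types}, without any of these auxiliary spaces.

Our approach is to cover the circle by $2k+3$ equal open arcs that overlap slightly, and to record which arcs the support of a measure meets.
For $r$ in the interval above, three elementary facts hold.
First, if two points are each confined to one of the arcs, then being at distance at most $r$ is a convex condition on their coordinates.
Second, no set of diameter at most $r$ meets every arc.
Third, a regular $(2k+1)$-gon can be placed so as to meet all arcs but any chosen one.
Given a proper collection of the arcs, we can therefore contract the space of measures whose supports meet all of them: we discard the mass outside those arcs, and then slide the mass in each arc straight to a vertex of the polygon.
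The nerve theorem now identifies the thickening with the boundary of a simplex on $2k+3$ vertices, which is $S^{2k+1}$.

Several ingredients have precedents.
Adams, Frick, and Virk~\cite{AFV} applied nerve theorems to open covers of metric thickenings, and our way of discarding mass is a version of their pumping lemma.
Their covers consist of measures concentrated mostly in a given set, whereas ours asks only for positive mass.
Sliding support points along the circle is the idea behind the support homotopies of~\cite{Moy}.
The count that proves the second fact is in the spirit of the winding fraction of~\cite{AA}, and regular odd polygons appear as critical configurations in~\cite{Katz,AA,Moy}.
Spaces of labelled configurations of bounded diameter are used to study Vietoris--Rips complexes in~\cite{MW}.
What is new, to our knowledge, is the cover itself and the convexity that makes it good.
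The only results we quote are the nerve theorem and the fact that the Wasserstein distance metrizes weak convergence.

Section~\ref{section:notation} states these two results and fixes coordinates.
Section~\ref{section:arcs} proves the three facts about arcs, and Section~\ref{section:contraction} constructs the contraction.
We read off the homotopy types in Section~\ref{section:homotopy_types} and the barcodes in Section~\ref{section:persistent_homology}.
Appendix~\ref{appendix:explicit}, which is not needed for the proof, shows that even the nerve theorem can be replaced by explicit formulas.

\section{Background and Notation}\label{section:notation}

\subsection{Probability Measures and Metric Thickenings}

Let $(Y,d)$ be a compact metric space, and let $\cPfin(Y)$ be the set of finitely supported probability measures on $Y$.
We equip it with the $1$-Wasserstein distance $d_W(\mu,\nu)$, the infimum of $\int d(p,q)\,d\kappa(p,q)$ over all couplings $\kappa$ of $\mu$ and $\nu$.
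The \textit{Vietoris--Rips metric thickening} $\vrmleq{Y}{r}$ is the subspace of measures whose support has diameter at most $r$.

We have $d_W(\mu_i,\mu)\to0$ if and only if $\int f\,d\mu_i\to\int f\,d\mu$ for every continuous $f\colon Y\to\R$ (Theorem~7.12 of~\cite{Villani}).
All of our continuity checks use this fact in the following form.

\begin{lem}\label{lemma:continuity}
Let $T$ be a metric space.
\begin{enumerate}
\item A map $F\colon T\to\cPfin(Y)$ is continuous if and only if $t\mapsto\int f\,dF(t)$ is continuous for every continuous $f\colon Y\to\R$.
\item If $g\colon Y\times T\to\R$ is continuous, then $(\mu,t)\mapsto\int g(p,t)\,d\mu(p)$ is continuous on $\cPfin(Y)\times T$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) restates the quoted fact.
Part (2) follows from it because $Y$ is compact, so that $g(\cdot,t_i)\to g(\cdot,t)$ uniformly whenever $t_i\to t$.
\end{proof}

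In particular, if $F_0,F_1\colon T\to\cPfin(Y)$ are continuous, then so is the \textit{linear homotopy} $(1-u)F_0+uF_1$, where $u\in[0,1]$.

\subsection{The Nerve Theorem}

Given a finite open cover $\{U_j\}$ of a space and a nonempty set $J$ of indices, write $U_J=\bigcap_{j\in J}U_j$.
The \textit{nerve} is the simplicial complex whose simplices are the sets $J$ with $U_J\neq\varnothing$.
The cover is \textit{good} if each nonempty $U_J$ is contractible.

\begin{lem}[Nerve theorem]\label{lemma:nerve}
Let $\{U_j\}$ be a finite good open cover of a metric space $X$.
\begin{enumerate}
\item $X$ is homotopy equivalent to the nerve of $\{U_j\}$.
\item If $X$ is a subspace of a metric space $X'$ that has a good open cover $\{U'_j\}$ with the same nerve and with $U_j\subseteq U'_j$ for all $j$, then the inclusion $X\hookrightarrow X'$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
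Metric spaces are paracompact, so (1) is Corollary~4G.3 of~\cite{Hatcher}.
For (2), the homotopy colimits of the nonempty $U_J$ and of the nonempty $U'_J$ project to $X$ and $X'$ by homotopy equivalences (Proposition~4G.2 of~\cite{Hatcher}).
The inclusions $U_J\hookrightarrow U'_J$ are homotopy equivalences, so they induce a homotopy equivalence of homotopy colimits (Proposition~4G.1 of~\cite{Hatcher}), and it commutes with the projections.
\end{proof}

\subsection{Rescaling the Circle}

The circle $S^1$ has circumference $2\pi$ and carries the geodesic metric.
Fix $k\geq0$ and $r\in\big[\frac{2k\pi}{2k+1},\frac{(2k+2)\pi}{2k+3}\big)$, and set $n=2k+3$.
It is convenient to rescale $S^1$ to the circle $C=\R/n\Z$ of circumference $n$.
We write $[x]\in C$ for the class of $x\in\R$, so the metric of $C$ satisfies
\[
d([x],[y])=\min\{\,|x-y|,\ n-|x-y|\,\}\qquad\text{whenever $|x-y|\leq n$.}
\]
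The scale $r$ becomes $s=\frac{nr}{2\pi}$, and our assumption on $r$ reads
\begin{equation}\label{equation:range}
\frac{kn}{2k+1}\leq s<k+1.
\end{equation}
Rescaling multiplies $d_W$ by a constant, so $\vrmleq{S^1}{r}$ is homeomorphic to $M=\vrmleq{C}{s}$.

\section{Covering the Circle by $2k+3$ Arcs}\label{section:arcs}

Since $s<k+1$, we can choose a width $w$ with $1<w\leq k+2-s$.
For $j\in\Z$, define
\[
I_j=\big(j-\tfrac w2,\ j+\tfrac w2\big)\subset\R,
\qquad
A_j=\{[x]\mid x\in I_j\}\subset C.
\]
The arc $A_j$ depends only on $j$ modulo $n$.
The open arcs $A_0,\dots,A_{n-1}$ cover $C$ because $w>1$, and $x\mapsto[x]$ is a homeomorphism $I_j\to A_j$ because $w<n$.

The first lemma is the key observation: between two of these arcs, a distance of at most $s$ can be realized in only one direction around the circle.

\begin{lem}\label{lemma:convexity}
For $i,j\in\Z$, let $D_{i,j}=\{(x,y)\in I_i\times I_j\mid d([x],[y])\leq s\}$.
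If $|i-j|\leq k+1$, then
\[
D_{i,j}=\{(x,y)\in I_i\times I_j\mid |x-y|\leq s\}.
\]
Consequently, $D_{i,j}$ is convex for all $i,j\in\Z$.
\end{lem}

\begin{proof}
If $|i-j|\leq k+1$ and $(x,y)\in I_i\times I_j$, then $|x-y|<k+1+w\leq n-s$.
Thus $n-|x-y|>s$, so $d([x],[y])\leq s$ exactly when $|x-y|\leq s$.
This condition defines a convex set.
For general $i$ and $j$, adding a multiple of $n$ to $j$ only translates $D_{i,j}$, and since $n=2k+3$, we can arrange in this way that $|i-j|\leq k+1$.
\end{proof}

The two inequalities in~\eqref{equation:range} determine which collections of arcs can be met by a set of diameter at most $s$.

\begin{lem}\label{lemma:meeting_arcs}
\leavevmode
\begin{enumerate}
\item No subset of $C$ of diameter at most $s$ meets all of $A_0,\dots,A_{n-1}$.
\item For each $l$, some finite subset of $C$ of diameter at most $s$ meets every $A_j$ with $j\not\equiv l\pmod n$.
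\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose such a set exists.
For $0\leq j<n$, choose $x_j\in I_j$ with $[x_j]$ in the set, and extend to all $j\in\Z$ by $x_{j+n}=x_j+n$.
Lemma~\ref{lemma:convexity} gives $x_{j+k+1}-x_j\leq s$ for every $j$.
Since $x_j-j$ has period $n$,
\[
n(k+1)=\sum_{j=0}^{n-1}(x_{j+k+1}-x_j)\leq ns,
\]
which contradicts $s<k+1$.

For (2), we may rotate and assume $l=0$.
The numbers $y_j=\big(j-\frac12\big)\frac{n}{2k+1}$, for $j\in\Z$, project to the vertex set $P$ of a regular $(2k+1)$-gon, which has diameter $\frac{kn}{2k+1}\leq s$.
For $1\leq j\leq k+1$,
\[
y_j=j-\frac12+\frac{2j-1}{2k+1}\in\big[j-\tfrac12,\ j+\tfrac12\big]\subset I_j,
\]
and hence also $y_{1-j}=-y_j\in I_{-j}$.
So $P$ meets $A_{\pm1},\dots,A_{\pm(k+1)}$, and these indices are all the nonzero residues modulo $n$.
\end{proof}

\begin{example}
For $k=1$, there are five arcs on a circle of circumference $5$, and $\frac53\leq s<2$.
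The equilateral triangle $\{[\frac56],[\frac52],[\frac{25}6]\}$ has one vertex in $A_1$, one in the overlap $A_2\cap A_3$, and one in $A_4$.
It has diameter $\frac53$, while any set meeting all five arcs has diameter greater than $s$.
\end{example}

\section{Contracting the Intersections}\label{section:contraction}

For $0\leq j<n$, let $\varphi_j(p)=d(p,C-A_j)$, a continuous function on $C$ that is positive exactly on $A_j$.
Let $m_j(\mu)=\int\varphi_j\,d\mu$, and define
\[
U_j=\{\mu\in M\mid m_j(\mu)>0\}=\{\mu\in M\mid \supp(\mu)\cap A_j\neq\varnothing\}.
\]
Each $m_j$ is continuous and the arcs cover $C$, so $U_0,\dots,U_{n-1}$ is an open cover of $M$.

\begin{prop}\label{prop:contractible}
If $J$ is a nonempty proper subset of $\{0,\dots,n-1\}$, then $U_J$ is nonempty and contractible.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:meeting_arcs}(2), there are $c_j\in I_j$, for $j\in J$, such that $\{[c_j]\mid j\in J\}$ has diameter at most $s$.
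Thus $\nu=\frac1{|J|}\sum_{j\in J}\delta_{[c_j]}$ belongs to $U_J$, and we will contract $U_J$ to $\nu$.

For $j\in J$, slide the arc $A_j$ to the point $[c_j]$ by
\[
h_j\colon A_j\times[0,1]\to A_j,\qquad h_j([x],t)=[(1-t)x+tc_j]\quad\text{for $x\in I_j$.}
\]
For any $i,j\in J$, equal or not, the convex set $D_{i,j}$ contains $(c_i,c_j)$.
Therefore, for $p\in A_i$, $q\in A_j$, and $t\in[0,1]$,
\begin{equation}\label{equation:slide}
d(p,q)\leq s\quad\Longrightarrow\quad d\big(h_i(p,t),h_j(q,t)\big)\leq s.
\end{equation}
For $\mu\in U_J$ and $t\in[0,1]$, define the probability measure
\begin{equation}\label{equation:H}
H(\mu,t)=\sum_{j\in J}\frac{1}{|J|\,m_j(\mu)}\sum_{p\in\supp(\mu)\cap A_j}\mu(\{p\})\,\varphi_j(p)\,\delta_{h_j(p,t)}.
\end{equation}
Its support is $\bigcup_{j\in J}h_j\big(\supp(\mu)\cap A_j,\,t\big)$.
This set meets $A_j$ for each $j\in J$, and it has diameter at most $s$ by~\eqref{equation:slide}, so $H(\mu,t)\in U_J$.

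To see that $H$ is continuous, let $f\colon C\to\R$ be continuous.
Set $g_j(p,t)=\varphi_j(p)f(h_j(p,t))$ for $p\in A_j$, and $g_j(p,t)=0$ otherwise.
Then $g_j$ is continuous on $C\times[0,1]$, since $A_j$ is open and $|g_j(p,t)|\leq\varphi_j(p)\max|f|$.
We have
\[
\int f\,dH(\mu,t)=\sum_{j\in J}\frac{1}{|J|\,m_j(\mu)}\int g_j(p,t)\,d\mu(p),
\]
so $H$ is continuous by Lemma~\ref{lemma:continuity}.

Finally, $H(\mu,1)=\nu$ for every $\mu$, while $H(\mu,0)$ has support $\supp(\mu)\cap\bigcup_{j\in J}A_j$.
Each measure $(1-u)\mu+uH(\mu,0)$ is thus supported in $\supp(\mu)$ and gives positive mass to every $A_j$ with $j\in J$, so it lies in $U_J$.
This linear homotopy, followed by $H$, contracts $U_J$ to $\nu$.
\end{proof}

\section{The Nerve and Homotopy Types}\label{section:homotopy_types}

By Lemma~\ref{lemma:meeting_arcs}(1), the intersection of all $n$ sets $U_j$ is empty, and by Proposition~\ref{prop:contractible}, every other intersection is nonempty and contractible.
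So the cover is good, and its nerve is the boundary of a simplex with $n=2k+3$ vertices.
Lemma~\ref{lemma:nerve}(1) gives
\[
\vrmleq{S^1}{r}\cong M\simeq\partial\Delta^{2k+2}\cong S^{2k+1}.
\]
For $r\geq\pi$, the thickening is all of $\cPfin(S^1)$, which a linear homotopy contracts to any one of its points.
This completes the proof of the main theorem.

\begin{thm}[Moy~\cite{Moy}]\label{thm:homotopy_types}
For the circle of circumference $2\pi$ with its geodesic metric,
\[
\vrmleq{S^1}{r}\simeq
\begin{cases}
S^{2k+1} & \text{ if $r\in\big[\frac{2k\pi}{2k+1},\frac{(2k+2)\pi}{2k+3}\big)$, $k\geq0$,}\\
\{\ast\} & \text{ if $r\geq\pi$.}
\end{cases}
\]
\end{thm}

\section{Persistent Homology}\label{section:persistent_homology}

The same cover describes the inclusions between scales, and so it also recovers Theorem~3 of~\cite{Moy}.

\begin{thm}\label{thm:barcodes}
If $\frac{2k\pi}{2k+1}\leq r\leq r'<\frac{(2k+2)\pi}{2k+3}$, then the inclusion $\vrmleq{S^1}{r}\hookrightarrow\vrmleq{S^1}{r'}$ is a homotopy equivalence.
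Over any field, the barcode of the filtration consists of $[0,\infty)$ in dimension $0$ and $\big[\frac{2k\pi}{2k+1},\frac{(2k+2)\pi}{2k+3}\big)$ in dimension $2k+1$ for each $k\geq0$.
\end{thm}

\begin{proof}
Let $s\leq s'$ be the rescaled parameters.
The width $w=k+2-s'$ is allowed at both scales, and with this choice the two good covers satisfy $U_j\subseteq U'_j$ and have the same nerve.
Lemma~\ref{lemma:nerve}(2) proves the first claim.
By Theorem~\ref{thm:homotopy_types}, the homology in dimension $2k+1$ is one-dimensional on the stated interval and zero elsewhere, and we have just shown that the maps within the interval are isomorphisms.
The homology in positive even dimensions vanishes.
The thickening is empty for $r<0$ and path connected for $r\geq0$, which gives the bar in dimension $0$.
\end{proof}

\section{Conclusion}

The two endpoints of each bar enter the proof separately.
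At the left endpoint, a regular $(2k+1)$-gon becomes available to meet all arcs but one.
At the right endpoint, a regular $(2k+3)$-gon becomes available to meet all of them.
Between these scales, the only geometric information needed is the convexity in Lemma~\ref{lemma:convexity}.

The contraction in Section~\ref{section:contraction} uses little else about the circle.
It would be interesting to know whether higher-dimensional spheres, at scales where the homotopy types are unknown, have finite open covers whose members can be contracted together so that distances of at most $r$ remain at most $r$, as in~\eqref{equation:slide}.
Such a cover would reduce the homotopy type of the thickening to the question of which members a set of diameter at most $r$ can meet.

\begin{thebibliography}{99}

\bibitem{Adamaszek}
Micha{\l} Adamaszek.
\newblock Clique complexes and graph powers.
\newblock {\em Israel Journal of Mathematics}, 196(1):295--319, 2013.

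\bibitem{AA}
Micha{\l} Adamaszek and Henry Adams.
\newblock The Vietoris--Rips complexes of a circle.
\newblock {\em Pacific Journal of Mathematics}, 290(1):1--40, 2017.

\bibitem{AAF}
Micha{\l} Adamaszek, Henry Adams, and Florian Frick.
\newblock Metric reconstruction via optimal transport.
\newblock {\em SIAM Journal on Applied Algebra and Geometry}, 2(4):597--619, 2018.

\bibitem{ABF}
Henry Adams, Johnathan Bush, and Florian Frick.
\newblock Metric thickenings, Borsuk--Ulam theorems, and orbitopes.
\newblock {\em Mathematika}, 66:79--102, 2020.

\bibitem{AFV}
Henry Adams, Florian Frick, and \v{Z}iga Virk.
\newblock Vietoris thickenings and complexes have isomorphic homotopy groups.
\newblock arXiv:2206.08812, 2022.

\bibitem{AKV}
Henry Adams, Alexandre Karassev, and \v{Z}iga Virk.
\newblock Vietoris thickenings and complexes of manifolds are homotopy equivalent.
\newblock arXiv:2512.23108, 2025.

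\bibitem{Gillespie}
Patrick Gillespie.
\newblock Vietoris thickenings and complexes are weakly homotopy equivalent.
\newblock {\em Journal of Applied and Computational Topology}, 8(1), 2024.

\bibitem{Hatcher}
Allen Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem{Katz}
Mikhail Katz.
\newblock On neighborhoods of the Kuratowski imbedding beyond the first extremum of the diameter functional.
\newblock {\em Fundamenta Mathematicae}, 137(3):161--175, 1991.

\bibitem{MW}
Facundo M\'emoli and Qingsong Wang.
\newblock Critical diameters and Vietoris--Rips filtrations.
\newblock arXiv:2609.33009, 2026.

\bibitem{Moy}
Michael Moy.
\newblock Vietoris--Rips metric thickenings of the circle.
\newblock arXiv:2206.03539, 2022.

\bibitem{Moy_thesis}
Michael Moy.
\newblock {\em Persistence and Simplicial Metric Thickenings}.
\newblock PhD thesis, Colorado State University, 2024.

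\bibitem{Villani}
C\'edric Villani.
\newblock {\em Topics in Optimal Transportation}.
\newblock Graduate Studies in Mathematics 58. American Mathematical Society, Providence, 2003.

\end{thebibliography}

\appendix

\section{An Explicit Homotopy Equivalence}\label{appendix:explicit}

We show here that Lemmas~\ref{lemma:convexity} and~\ref{lemma:meeting_arcs} give $M\simeq S^{2k+1}$ directly, with no appeal to the nerve theorem.
All indices range over $\{0,\dots,n-1\}$.
Let $E=\{v\in\R^n\mid v\neq0,\ \sum_jv_j=0\}$, a punctured $(2k+2)$-dimensional vector space, so that $E\simeq S^{2k+1}$.
Put $\overline m(\mu)=\frac1n\sum_jm_j(\mu)>0$, and define
\[
\Phi(\mu)=\big(m_0(\mu)-\overline m(\mu),\ \dots,\ m_{n-1}(\mu)-\overline m(\mu)\big).
\]
By Lemma~\ref{lemma:meeting_arcs}(1), some $m_j(\mu)$ vanishes.
Hence $\Phi$ maps $M$ continuously into $E$, and the smallest coordinates of $\Phi(\mu)$ are exactly those with $m_j(\mu)=0$.

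\begin{prop}
The map $\Phi\colon M\to E$ is a homotopy equivalence.
\end{prop}

\begin{proof}
For $v\in E$, let $a(v)$ and $b(v)$ be the positive and negative parts of $v$, each normalized to have nonnegative coordinates with sum $1$.
For each $l$, use Lemma~\ref{lemma:meeting_arcs}(2) to choose $c_{j,l}\in I_j$, for $j\neq l$, such that $\{[c_{j,l}]\mid j\neq l\}$ has diameter at most $s$, and put $c_{l,l}=l$.
Define
\[
c_j(v)=\sum_lb_l(v)\,c_{j,l}\in I_j,
\qquad
\Psi(v)=\sum_ja_j(v)\,\delta_{[c_j(v)]}.
\]
If $v_i>0$ and $v_j>0$, then $b_i(v)=b_j(v)=0$, so $(c_i(v),c_j(v))$ is a convex combination of points of $D_{i,j}$ and lies in $D_{i,j}$.
Thus $\Psi$ is a continuous map $E\to M$.

Given $\mu\in M$, let $v=\Phi(\mu)$ and $J=\{j\mid v_j>0\}$, and note that $\mu\in U_J$.
Define $H(\mu,t)$ by~\eqref{equation:H}, with $a_j(v)$ in place of $\frac1{|J|}$ and $c_j(v)$ in place of $c_j$.
Since~\eqref{equation:slide} still holds, $H(\mu,t)\in M$.
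Although $J$ now varies with $\mu$, we may sum over all $j$ if we write the coefficient $a_j(v)/m_j(\mu)$ as $a_j(v)/\max\{m_j(\mu),\overline m(\mu)\}$, which is continuous on $M$ and vanishes for $j\notin J$.
The function $g_j$ is jointly continuous in $p$, $t$, and $c_j\in I_j$, so Lemma~\ref{lemma:continuity} again shows that $H$ is continuous.
We have $\supp(H(\mu,0))\subseteq\supp(\mu)$ and $H(\mu,1)=\Psi(\Phi(\mu))$, so a linear homotopy followed by $H$ gives $1_M\simeq\Psi\circ\Phi$.

Given $v\in E$, choose $j$ with $v_j$ maximal.
Then $v_j>0$, so $m_j(\Psi(v))>0$, and the $j$th coordinate of $\Phi(\Psi(v))$ is not a smallest one.
It follows that $\Phi(\Psi(v))$ is not a negative multiple of $v$.
The segment from $v$ to $\Phi(\Psi(v))$ therefore avoids $0$, and $1_E\simeq\Phi\circ\Psi$.
\end{proof}

\end{document}
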